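# AGING IN REVERSIBLE DYNAMICS OF DISORDERED SYSTEMS: convergence of the clock process, one jump at a time

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short, self-contained proof of V. Gayrard's criterion for the clock process of a Markov jump process in a random environment to converge to a subordinator. A first moment identity shows that the waiting time for the next large jump asymptotically solves the integral equation of the exponential law. Convergence in the $J_1$-topology follows by induction on the jumps. The proof needs no Poisson approximation theorem, no convergence theory for point processes and no tightness criterion, and it does not use one of the three original hypotheses. As an illustration we recover arcsine aging in Bouchaud's asymmetric trap model on the complete graph.

*Keywords:* Aging, clock process, trap model, subordinators.

*AMS Subject Classification:* 60F17, 60K37, 82C44.

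## 1. Introduction

This paper has an abstract part and an applied part. The first reproves the main theorem of Gayrard [G, Theorem 1.3], which gives conditions for a clock process to converge to a subordinator. The second derives from it the arcsine aging theorem that is its principal application in [G].

We begin with the background. Trap models, introduced by Bouchaud [Bo], are jump processes whose mean holding times are set by a random landscape. Their aging is often governed by the generalized arcsine law, as is that of the random energy model [BBG]. Ben Arous and Černý [BC] traced this to the *clock process*, which records the time needed to perform a given number of jumps. When the rescaled clock converges to a stable subordinator, aging follows from the arcsine law for subordinators. The obstacle is that, in a fixed landscape, the increments of the clock are dependent. The criterion of [G] overcomes it, and variants of that criterion underlie later work on the $p$-spin model [BG], on infinite graphs [GS] and on Metropolis dynamics [G2].

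In all four of these papers the passage to the limit is delegated to a theorem of Durrett and Resnick [DR, Theorem 4.1]. Unfolded, that argument has four stages:

1. Freedman's Poisson approximation for dependent events [Fr];
2. weak convergence of the planar point process of jump times and sizes;
3. continuity of the functional that sums the points above a given level;
4. removal of the small jumps.

A thorough account of the last two stages is given in [T]. The other standard route is the limit theory of semimartingales [JS, Chapters VI and VIII], which combines exponential martingales with a tightness criterion.

Here we keep the fourth stage, which is elementary, and replace the other three. The hypothesis says that jumps larger than $u$ accumulate conditional probability at an asymptotically constant rate $\bar\nu(u)$. Let $W$ be the waiting time for the next jump larger than $\delta$, and let $U$ be its size. Computing the mean number of jumps larger than $u\ge\delta$ up to time $W\wedge t$ in two ways gives

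$$P(W\le t,\ U>u)=\bar\nu(u)\int_0^tP(W>s)\,ds+o(1).\tag{1.1}$$

For $u=\delta$ this forces $W$ to be asymptotically exponential. For general $u$ it then gives the joint law of $W$ and $U$. The same computation works on any event of the past, which gives independence of successive jumps. Finally, a step function depends continuously on its waiting times and jump sizes, so $J_1$-convergence follows directly.

The ingredients have precedents. The principle that a deterministic continuous compensator identifies a Poisson process is due to Watanabe [W], and Brown [Br] proved a limit theorem based on it. The characterization of exponential limits by an integral equation like (1.1) is familiar in ergodic theory, where the equation comes from stationarity. See Haydn, Lacroix and Vaienti [HLV] and, for successive times and positions, Zweimüller [Z]. The bound (2.4) below is a case of the energy inequality for increasing processes [DM, Chapter VI]. Our contribution is to obtain (1.1) directly from the hypothesis of [G], after a stopping time, and to show that it can replace the three stages above.

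The paper is organized as follows. The rest of this section gives the setting and the statements. Subsections 2.1 and 2.2 contain the entire proof of the main theorem, Theorem 1.1. Subsection 2.3 treats the initial delay and the correlation function, and Section 3 treats the trap model. The classical facts we use are stated in the Appendix.

### 1.1. The setting

The environment is a point $\omega$ of a probability space $(\Omega,\mathcal F,\mathbb P)$. For each $n$ it determines, on a countable set $\mathcal V_n$, holding rates $\lambda_n(x)\in(0,\infty)$, a transition matrix $p_n$ and an initial distribution $\mu_n$. This includes the reversible dynamics of [G], although reversibility will play no role.

Let $J_n$ be the Markov chain with transition matrix $p_n$ started from $\mu_n$. Let $(e_{n,i})_{i\ge0}$ be independent mean one exponential variables, independent of $J_n$. We write $P$ and $E$ for probability and expectation at fixed $\omega$. Given positive sequences $a_n$ and $c_n$, set

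$$Z_{n,i}=\frac{e_{n,i}}{c_n\lambda_n(J_n(i))},\qquad S_n(t)=\sum_{i=1}^{\lfloor a_nt\rfloor}Z_{n,i},\qquad \sigma_n=Z_{n,0}.\tag{1.2}$$

The *pure* clock process is $S_n$, and the *delayed* one is $\widehat S_n=\sigma_n+S_n$. The arrow $\Rightarrow$ denotes weak convergence. For processes it refers to $D([0,\infty))$ with the Skorohod $J_1$-topology.

### 1.2. Aging

Aging is measured by the time-time correlation function

$$\mathcal C_n(t,s)=P\big(\widehat S_n\text{ takes no value in }(t,t+s)\big).$$

One speaks of *arcsine aging* with parameter $\beta\in(0,1)$ when $\mathcal C_n(t,\rho t)$ converges, in a suitable limit, to $\mathrm{Asl}_\beta(1/(1+\rho))$, where

$$\mathrm{Asl}_\beta(z)=\frac{\sin\beta\pi}{\pi}\int_0^zx^{\beta-1}(1-x)^{-\beta}\,dx.$$

### 1.3. Convergence of the clock process to a subordinator

Let $\nu$ be a measure on $(0,\infty)$, possibly depending on $\omega$, with $\int(1\wedge u)\,\nu(du)<\infty$. Write $\bar\nu(u)=\nu(u,\infty)$ and

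$$h_{n,i}(u)=\sum_{x\in\mathcal V_n}p_n(J_n(i-1),x)\,e^{-uc_n\lambda_n(x)},\qquad A_n(t,u)=\sum_{i=1}^{\lfloor a_nt\rfloor}h_{n,i}(u).\tag{1.3}$$

For fixed $\omega$, the conditions of [G] read as follows.

**Condition (A1).** For all $t,u,\epsilon>0$, $\ P(|A_n(t,u)-t\bar\nu(u)|\ge\epsilon)\to0$.

**Condition (A2).** For all $t,u,\epsilon>0$, $\ P\big(\sum_{i=1}^{\lfloor a_nt\rfloor}h_{n,i}(u)^2\ge\epsilon\big)\to0$.

**Condition (A3).** There are $\delta_0>0$ and functions $\varepsilon_n\ge0$ with $\lim_{\delta\to0}\limsup_n\varepsilon_n(\delta)=0$ such that, for large $n$,

$$E\int_0^\delta A_n(t,u)\,du\le t\,\varepsilon_n(\delta)\qquad\text{for all }t>0,\ 0<\delta\le\delta_0.\tag{1.4}$$

The conditions hold *$\mathbb P$-almost surely* if they hold for almost every $\omega$. They hold *in $\mathbb P$-probability* if the limits in (A1) and (A2) hold in $\mathbb P$-probability and (1.4) holds on events $\Omega_n$ with $\mathbb P(\Omega_n)\to1$. The formulation in [G], which imposes all three conditions on such events, implies this one. We say that $S_n\Rightarrow S$ in $\mathbb P$-probability if $Ef(S_n)\to Ef(S)$ in $\mathbb P$-probability for every bounded continuous $f$.

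**Theorem 1.1** ([G, Theorem 1.3], without (A2)). *Assume that (A1) and (A3) hold $\mathbb P$-almost surely, or in $\mathbb P$-probability. Let $\{(t_k,\xi_k)\}$ be a Poisson random measure of intensity $dt\times d\nu$. Then, in the same mode,*

$$S_n\Rightarrow S,\qquad S(t)=\sum_{t_k\le t}\xi_k.$$

The delayed process requires a condition on the first holding time.

**Condition (A0).** There is a distribution function $F$ on $[0,\infty)$, with no atom in $(0,\infty)$, such that $P(\sigma_n\le v)\to F(v)$ for all $v>0$.

Set $\mathcal C_\infty(t,s)=P(S\text{ takes no value in }(t,t+s))$.

**Theorem 1.2.** *Assume that (A0), (A1) and (A3) hold in one of the two modes. Then the following hold in that mode.*

(i) *$\widehat S_n\Rightarrow\sigma+S$, where $\sigma$ has distribution function $F$ and is independent of $S$.*

(ii) *If $\nu\neq0$, then for all $t,s>0$,*

$$\mathcal C_n(t,s)\to1-F(t+s)+\int_{[0,t]}\mathcal C_\infty(t-v,s)\,dF(v).\tag{1.5}$$

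**Remark:** In [G, Theorem 1.4(ii)] the independence of $\sigma$ and $S$ is a hypothesis. Here it is a conclusion.

## 2. Convergence of the clock process

We first work with a general array. For each $n$, let $(Z_{n,i})_{i\ge1}$ be non-negative random variables adapted to a filtration $(\mathcal F_{n,i})_{i\ge0}$. Define $S_n$ as in (1.2), and put

$$A_n(t,u)=\sum_{i=1}^{\lfloor a_nt\rfloor}P(Z_{n,i}>u\mid\mathcal F_{n,i-1}),\qquad R_n^\delta(t)=\sum_{i=1}^{\lfloor a_nt\rfloor}Z_{n,i}\mathbf 1_{\{Z_{n,i}\le\delta\}}.\tag{2.1}$$

Let $\nu$ and $S$ be as above, and let $Q$ be a dense subset of $(0,\infty)$.

**Theorem 2.1.** *Assume that*

(B1) *$A_n(t,u)\to t\bar\nu(u)$ in probability for all $t,u\in Q$;*

(B2) *$\lim_{\delta\to0}\limsup_nE[1\wedge R_n^\delta(t)]=0$ for all $t>0$.*

*Then $S_n\Rightarrow S$.*

This is the case of the Durrett–Resnick theorem used in [G], minus the hypothesis that corresponds to (A2). We prove it from first principles.

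### 2.1. The next large jump

Condition (B1) implies that, for $u\in Q$ and $T>0$,

$$\Delta_n(T,u):=\sup_{s\le T}|A_n(s,u)-s\bar\nu(u)|\to0\quad\text{in probability.}\tag{2.2}$$

Indeed, cover $[0,T]$ by a finite grid in $Q\cup\{0\}$ of mesh at most $\eta$. Since $A_n(\cdot,u)$ is non-decreasing, $\Delta_n(T,u)$ exceeds the largest error on the grid by at most $\eta\bar\nu(u)$.

Fix $\delta\in Q$ and put $q=\bar\nu(\delta)$. Call an index $i$ *large* if $Z_{n,i}>\delta$.

**Lemma 2.2.** *Assume (B1). For each $n$, let $\kappa$ be a stopping time and $B\in\mathcal F_{n,\kappa}$ an event on which $\kappa\le a_nK$, where $K$ does not depend on $n$. Let $\kappa'$ be the first large index after $\kappa$, and set*

$$W=(\kappa'-\kappa)/a_n,\qquad U=Z_{n,\kappa'},$$

*with $(W,U)=(\infty,\delta)$ if there is no such index. Then, for $t>0$ and $u\in Q$ with $u\ge\delta$,*

$$P(B,\ W\le t,\ U>u)=P(B)\,\bar\nu(u)\int_0^te^{-qs}\,ds+o(1).\tag{2.3}$$

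***Proof:*** Let $I_i$ be the indicator of the event that $B$ occurs, that $\kappa<i\le\kappa+a_nt$, and that no index strictly between $\kappa$ and $i$ is large. It is $\mathcal F_{n,i-1}$-measurable. Put

$$Y_i=I_i\mathbf 1_{\{Z_{n,i}>u\}},\qquad y_i=E[Y_i\mid\mathcal F_{n,i-1}],\qquad X=\sum_iy_i.$$

As $u\ge\delta$, only $i=\kappa'$ can have $Y_i=1$. Hence $\sum_iY_i$ is the indicator of $B\cap\{W\le t,\,U>u\}$, and the left side of (2.3) equals $EX$. Since $y_i$ is $\mathcal F_{n,j-1}$-measurable for $i\le j$, and $\sum_jY_j\le1$, we also have

$$EX^2\le2E\sum_{i\le j}y_iy_j=2E\sum_{i\le j}y_iY_j\le2EX\le2.\tag{2.4}$$

By the definition of $A_n$,

$$X=\mathbf 1_B\big[A_n(\kappa/a_n+W\wedge t,\,u)-A_n(\kappa/a_n,\,u)\big].$$

Therefore $|X-\bar\nu(u)\mathbf 1_B(W\wedge t)|\le2\Delta_n(K+t,u)$. This difference tends to $0$ in probability by (2.2) and is bounded in $L^2$ by (2.4), so its mean tends to $0$. With $g_n(s)=P(B,\,W>s)$, this says that

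$$P(B,\ W\le t,\ U>u)=\bar\nu(u)\int_0^tg_n(s)\,ds+o(1).\tag{2.5}$$

For $u=\delta$, equation (2.5) becomes

$$g_n(t)=P(B)-q\int_0^tg_n(s)\,ds+o(1).$$

The function $P(B)e^{-qt}$ solves this equation with no error term. By Fatou's lemma, the function $r(t)=\limsup_n|g_n(t)-P(B)e^{-qt}|\le1$ thus satisfies $r(t)\le q\int_0^tr(s)\,ds$. Iterating gives $r(t)\le(qt)^k/k!$ for every $k$, so $r=0$. Inserting $g_n(s)=P(B)e^{-qs}+o(1)$ in (2.5) and using bounded convergence yields (2.3). $\square$

### 2.2. Convergence to subordinators

***Proof of Theorem 2.1:*** Fix $\delta\in Q$. Let $S_n^\delta=S_n-R_n^\delta$ and $S^\delta(t)=\sum_{t_k\le t}\xi_k\mathbf 1_{\{\xi_k>\delta\}}$ be the sums of the large jumps.

*Large jumps.* We claim that $S_n^\delta\Rightarrow S^\delta$. If $q=0$, then $S^\delta=0$, and Lemma 2.2 with $\kappa=0$ and $u=\delta$ gives $P(S_n^\delta(t)>0)\to0$ for all $t$. So assume that $q>0$.

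Let $(W_{n,j},U_{n,j})_{j\ge1}$ be the successive waiting times and jump sizes of $S_n^\delta$, set to $(\infty,\delta)$ when the $j$-th jump does not exist. Take $s_j>0$ and $u_j\in Q$ with $u_j\ge\delta$. Apply Lemma 2.2 with $\kappa$ the $(k-1)$-th large index ($\kappa=0$ if $k=1$), and with

$$B=\{W_{n,j}\le s_j,\ U_{n,j}>u_j\text{ for all }j<k\},\qquad K=s_1+\dots+s_{k-1}.$$

By induction on $k$,

$$P\big(W_{n,j}\le s_j,\ U_{n,j}>u_j\text{ for all }j\le k\big)\to\prod_{j=1}^k(1-e^{-qs_j})\,\frac{\bar\nu(u_j)}{q}.$$

The right side is the corresponding probability for the waiting times and jump sizes $(W_j,U_j)_{j\ge1}$ of the compound Poisson process $S^\delta$. Convergence of joint distribution functions on a dense set implies convergence in law. Hence $(W_{n,j},U_{n,j})_{j\ge1}\Rightarrow(W_j,U_j)_{j\ge1}$ in the product topology.

Both $S_n^\delta$ and $S^\delta$ are recovered from these sequences by the map

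$$(w_j,u_j)_{j\ge1}\longmapsto x(\cdot)=\sum_ju_j\mathbf 1_{\{w_1+\dots+w_j\le\,\cdot\,\}},$$

defined when all $w_j\in(0,\infty]$ and $\sum_jw_j=\infty$. This map is $J_1$-continuous wherever all the $w_j$ are finite. To see this, let $(w_j^m,u_j^m)\to(w_j,u_j)$ for each $j$, and call the corresponding paths $x_m$ and $x$. Given $T$, choose $k$ with $w_1+\dots+w_k>T$. For large $m$, let $\ell_m$ be the piecewise linear time change that sends $w_1+\dots+w_j$ to $w_1^m+\dots+w_j^m$ for $0\le j\le k$ and has slope one afterwards. Then $\ell_m$ tends uniformly to the identity, and on $[0,T]$,

$$|x_m\circ\ell_m-x|\le\sum_{j\le k}|u_j^m-u_j|\to0.$$

The continuous mapping theorem now proves the claim.

*Small jumps.* Let $f$ be bounded and $1$-Lipschitz for the Skorohod metric. The processes $S_n-S_n^\delta$ and $S-S^\delta$ are non-negative and non-decreasing. The claim and the bound (A.1) of the Appendix therefore give

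$$\limsup_n|Ef(S_n)-Ef(S)|\le\limsup_nE[1\wedge R_n^\delta(T)]+T\int_{(0,\delta]}u\,\nu(du)+2e^{-T}.$$

Let $\delta\to0$ in $Q$, and then $T\to\infty$. By (B2) the right side tends to $0$. Since bounded Lipschitz functions determine weak convergence, $S_n\Rightarrow S$. $\square$

***Proof of Theorem 1.1:*** Fix $\omega$, and let $\mathcal F_{n,i}$ be generated by $(J_n(j),e_{n,j})_{j\le i}$. By the Markov property, $P(Z_{n,i}>u\mid\mathcal F_{n,i-1})=h_{n,i}(u)$. The definitions (1.3) and (2.1) of $A_n$ therefore agree, and (A1) gives (B1) with $Q$ the positive rationals. Since $z\mathbf 1_{\{z\le\delta\}}\le\int_0^\delta\mathbf 1_{\{z>u\}}\,du$,

$$ER_n^\delta(t)\le E\int_0^\delta A_n(t,u)\,du\le t\,\varepsilon_n(\delta).$$

So (A3) gives (B2), and Theorem 2.1 settles the almost sure case.

Suppose now that the conditions hold in $\mathbb P$-probability. Every subsequence has a further subsequence along which $\sum\mathbb P(\Omega_n^c)<\infty$ and, almost surely, the limit in (A1) holds for all rational $t,u,\epsilon$. By the Borel–Cantelli lemma, (B1) and (B2) hold along it for almost every $\omega$. Thus $Ef(S_n)\to Ef(S)$ almost surely along it, for every bounded continuous $f$. This proves convergence in $\mathbb P$-probability. $\square$

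**Remark:** Condition (A2) in fact follows from (A1). For $i\le a_nt$, the term $h_{n,i}(u)$ is a jump of $A_n(\cdot,u)$, so it is at most $2\Delta_n(t,u)$. The sum in (A2) is then at most $2\Delta_n(t,u)A_n(t,u)$, which tends to $0$ in probability.

### 2.3. The delayed process and the time-time correlation function

***Proof of Theorem 1.2:*** By the same subsequence argument, it suffices to treat a fixed $\omega$ for which (A0), (B1) and (B2) hold.

(i) Let $v>0$ with $F(v)>0$, and condition on the event $\{\sigma_n\le v\}\in\mathcal F_{n,0}$. This leaves $A_n$ unchanged and multiplies probabilities by at most a bounded factor, so (B1) and (B2) persist. Theorem 2.1 gives, for bounded continuous $f$,

$$E[f(S_n);\ \sigma_n\le v]\to F(v)\,Ef(S).$$

The same is trivially true if $F(v)=0$. The pairs $(\sigma_n,S_n)$ are tight because both marginals converge, and the last display identifies every limit law as the product law. Assertion (i) follows, since $(v,x)\mapsto v+x$ is continuous.

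(ii) Let $x$ be a non-decreasing unbounded path whose closed range contains neither $t$ nor $t+s$. Either $x$ takes a value in $(t,t+s)$, or its range lies at positive distance from $[t,t+s]$. Let $x_m\to x$ with $x_m$ non-decreasing, and choose $T$ with $x(T)>t+s$. After time changes, $x_m\to x$ uniformly on $[0,T]$. So for large $m$, the path $x_m$ takes a value in $(t,t+s)$ if and only if $x$ does.

Almost every path of $\sigma+S$ is such an $x$. It is unbounded because $\nu\ne0$. The functions $A_n(t,\cdot)$ in (1.3) are convex, so $\bar\nu$ is convex and $\nu$ has no atoms. By Theorem A.1, a given positive level almost surely lies outside the closed range of $S$. The same holds for $\sigma+S$, because $\sigma$ is independent of $S$ and has no positive atom.

By (i), $\mathcal C_n(t,s)$ therefore converges to the probability that $\sigma+S$ takes no value in $(t,t+s)$. Conditioning on $\sigma$ gives (1.5). $\square$

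## 3. Bouchaud's asymmetric trap model on the complete graph

### 3.1. The model

Let $0\le a<\alpha<1$ and $\beta=(\alpha-a)/(1-a)$. Let $\tau,\tau(1),\tau(2),\dots$ be i.i.d. positive variables whose tail $G(r)=\mathbb P(\tau>r)$ is regularly varying with index $-\alpha$. On $\mathcal V_n=\{1,\dots,n\}$ take

$$\lambda_n(x)=\tau(x)^{a-1},\qquad p_n(x,y)=\mu_n(y)=\frac{\tau(y)^a}{\sum_{z\le n}\tau(z)^a},\qquad c_n=r_n^{1-a}.$$

Put $N_n=nG(r_n)$. A diverging scale $r_n$ is *intermediate* if $N_n\to\infty$, and *extreme* if $N_n\to1$.

### 3.2. Aging of $\mathcal C_n(t,s)$

**Theorem 3.1** ([G, Theorem 3.3]). *Write $L(\rho)=\mathrm{Asl}_\beta(1/(1+\rho))$.*

(i) *If $r_n$ is constant then, $\mathbb P$-almost surely, $\lim_{t\to\infty}\lim_n\mathcal C_n(t,\rho t)=L(\rho)$ for all $\rho>0$.*

(ii) *If $r_n$ is intermediate then $\mathcal C_n(t,\rho t)\to L(\rho)$ in $\mathbb P$-probability for all $t,\rho>0$. The convergence is almost sure if $a=0$ and $N_n/\log n\to\infty$.*

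(iii) *If $r_n$ is extreme then, for all $t,\rho>0$, $\mathcal C_n(t,\rho t)$ converges in law as $n\to\infty$. The limit tends to $L(\rho)$ in probability as $t\to0$.*

We do not revisit the results of [G] on the case $a>\alpha$ or on stationarity.

One lemma serves all three scales. Let $m_\alpha(dy)=\alpha y^{-\alpha-1}dy$ on $(0,\infty)$, and let $\Upsilon$ be a Poisson random measure of intensity $m_\alpha$. Let $\mathcal K$ be the cone of continuous functions $f\ge0$ on $(0,\infty)$ that are bounded by a multiple of $y\wedge y^a$. Write $m(f)=\int f\,dm$ and

$$M_n(f)=\frac1{N_n}\sum_{x\le n}f(\tau(x)/r_n).$$

**Lemma 3.2.** *Let $f\in\mathcal K$.*

(a) *$\mathbb Ef(\tau/r)/G(r)\to m_\alpha(f)$ as $r\to\infty$.*

(b) *On intermediate scales, $M_n(f)\to m_\alpha(f)$ in probability. The convergence is almost sure if $a=0$ and $N_n/\log n\to\infty$.*

(c) *On extreme scales, $M_n(f)\Rightarrow\Upsilon(f)$, jointly for any countable family of such $f$.*

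***Proof:*** (a) The part of the expectation where $\tau/r\in(\eta,1/\eta]$ converges by regular variation. By (A.2), the upper limit of the remainder is $O(\eta^{1-\alpha}+\eta^{\alpha-a})$. Let $\eta\to0$.

(b) Take a continuous, compactly supported $g$ with $0\le g\le f$. By (a), $\mathbb EM_n(g)\to m_\alpha(g)$ and $\mathrm{Var}\,M_n(g)\le\mathbb EM_n(g^2)/N_n\to0$. Moreover $\mathbb EM_n(f-g)\to m_\alpha(f-g)$, which can be made arbitrarily small. This gives convergence in probability.

If $a=0$, then $f$ is bounded and $N_nM_n(f)$ has variance $O(N_n)$. Bernstein's inequality gives $\mathbb P(|M_n(f)-\mathbb EM_n(f)|>\epsilon)\le2e^{-cN_n}$ with $c=c(f,\epsilon)>0$. This is summable when $N_n/\log n\to\infty$.

(c) Applying (a) to $1-e^{-f}\in\mathcal K$, we get

$$\mathbb Ee^{-N_nM_n(f)}=\big(1-\mathbb E[1-e^{-f(\tau/r_n)}]\big)^n\to e^{-m_\alpha(1-e^{-f})}=\mathbb Ee^{-\Upsilon(f)}.$$

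As $\mathcal K$ is a cone, all joint Laplace transforms converge. Since $N_n\to1$, the assertion follows. $\square$

***Proof of Theorem 3.1:*** Set $\varphi_u(y)=y^ae^{-uy^{a-1}}$ and $\psi_u=\int_0^u\varphi_v\,dv$. For $u>0$ both lie in $\mathcal K$, since $\varphi_u(y)\le y^a\wedge(y/u)$ and $\psi_u(y)\le y\wedge uy^a$. We also have the scaling relation

$$\varphi_u(y)=u^{a/(1-a)}\,\varphi_1\big(y/u^{1/(1-a)}\big).\tag{3.1}$$

Given the landscape, the variables $Z_{n,i}$, $i\ge0$, are i.i.d. with tail $H_n(u)=M_n(\varphi_u)/M_n(\varphi_0)$.

*Constant scales.* We may take $r_n=1$. By the strong law of large numbers and monotonicity, almost surely $H_n$ converges everywhere to the continuous tail $H(u)=\mathbb E\varphi_u(\tau)/\mathbb E\tau^a$. The first $k$ partial sums of the $Z_{n,i}$ then converge in law to those of a renewal process with tail $H$. The limiting sums have no atoms, and the $k$-th exceeds $t+s$ with probability tending to one as $k\to\infty$. Hence $\mathcal C_n(t,s)$ converges to the probability that this renewal process avoids $(t,t+s)$. By (3.1) and Lemma 3.2(a), $H$ is regularly varying with index $-\beta$. Theorem A.2 gives (i).

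*Diverging scales.* Since Theorem 1.2 was proved landscape by landscape, $a_n$ may depend on $\omega$. Choose $a_n=M_n(\varphi_0)$. Almost surely $a_n\sim\mathbb E\tau^a/(r_n^aG(r_n))\to\infty$, and

$$A_n(t,u)=\frac{\lfloor a_nt\rfloor}{a_n}M_n(\varphi_u),\qquad\int_0^\delta A_n(t,u)\,du\le tM_n(\psi_\delta),\qquad P(\sigma_n>v)=\frac{M_n(\varphi_v)}{a_n}.$$

Let $m\neq0$ be a measure that integrates $y\wedge y^a$, and suppose that along a sequence of landscapes

$$a_n\to\infty,\qquad M_n(\varphi_u)\to m(\varphi_u),\qquad M_n(\psi_u)\to m(\psi_u)\quad\text{for all rational }u>0.\tag{3.2}$$

The function $\bar\nu(u)=m(\varphi_u)$ is positive, continuous and decreases to $0$. Its integral over $(0,\delta)$ is $m(\psi_\delta)$, which is finite and tends to $0$ with $\delta$. By monotonicity, (A1) and (A3) hold, and (A0) holds with $F\equiv1$. Theorem 1.2 then gives $\mathcal C_n(t,s)\to\mathcal C_\infty(t,s)$.

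On *intermediate scales*, Lemma 3.2(b) shows that every subsequence has a further subsequence along which (3.2) holds almost surely with $m=m_\alpha$. If $a=0$ and $N_n/\log n\to\infty$, it holds almost surely along the whole sequence. By (3.1), $m_\alpha(\varphi_u)=u^{-\beta}m_\alpha(\varphi_1)$, so Theorem A.2 gives (ii).

On *extreme scales*, Lemma 3.2(c) and Skorohod's representation theorem let us couple the landscapes with $\Upsilon$ so that (3.2) holds almost surely with $m=\Upsilon$. This gives the convergence in law. As $\varphi_u$ increases from $0$,

$$\Upsilon(\varphi_u)=\int_0^\infty\Upsilon(y,\infty)\,d\varphi_u(y),\qquad m_\alpha(\varphi_u)=\int_0^\infty y^{-\alpha}\,d\varphi_u(y).$$

By the strong law for Poisson processes, almost surely $\Upsilon(y,\infty)\sim y^{-\alpha}$ as $y\to0$. For fixed $y_0>0$, the contributions of $y>y_0$ to the two integrals are at most $\int_{y>y_0}y^a\,d\Upsilon$ and $\int_{y>y_0}y^a\,dm_\alpha$. These bounds are finite and do not depend on $u$, whereas $m_\alpha(\varphi_u)\to\infty$ as $u\to0$. Hence, almost surely, $\Upsilon(\varphi_u)\sim u^{-\beta}m_\alpha(\varphi_1)$ as $u\to0$. Theorem A.2 gives (iii). $\square$

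## A. Appendix

Only Subsection A.1 is used in the proof of Theorem 1.1.

### A.1. The Skorohod topology and subordinators

Paths $x_m$ converge to $x$ in the $J_1$-topology if and only if, for each $T$, there are increasing homeomorphisms $\ell_m$ of $[0,\infty)$ such that $\ell_m\to\mathrm{id}$ and $x_m\circ\ell_m\to x$ uniformly on $[0,T]$. This topology is induced by the complete separable metric $d$ of [EK, Section 3.5]. Taking the identity time change in the definition of $d$ gives

$$d(x,y)\le\Big(1\wedge\sup_{t\le T}|x(t)-y(t)|\Big)+e^{-T}.\tag{A.1}$$

Let $\{(t_k,\xi_k)\}$ be a Poisson random measure of intensity $dt\times d\nu$, and suppose that $q=\bar\nu(\delta)>0$. List the points with $\xi_k>\delta$ in time order. Their time gaps are exponential of rate $q$, their sizes have tail $\bar\nu(u)/q$ for $u\ge\delta$, and all these variables are independent. For any $\delta>0$, the sum of the $\xi_k\le\delta$ with $t_k\le T$ has mean $T\int_{(0,\delta]}u\,\nu(du)$.

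### A.2. Renewal theory

**Theorem A.1** (Kesten; see [Be2, Proposition 1.9]). *For a driftless subordinator whose Lévy measure has no atoms, each fixed $y>0$ almost surely lies outside the closed range.*

The cited result covers infinite Lévy measures. For finite ones the statement is immediate, since the range is a discrete set of sums of independent atomless variables.

**Theorem A.2** (Dynkin and Lamperti; see [BGT, Section 8.6] and [Be1, Section III.3]). *Let $0<\beta<1$ and $\rho>0$. Consider a renewal process with inter-arrival tail $\bar\nu$, or a driftless subordinator with Lévy tail $\bar\nu$. If $\bar\nu$ is regularly varying at infinity with index $-\beta$, then the probability that the range avoids $(t,t+\rho t)$ tends to $\mathrm{Asl}_\beta(1/(1+\rho))$ as $t\to\infty$. For a subordinator, the same limit holds as $t\to0$ if $\bar\nu$ is regularly varying at $0$ with index $-\beta$, and there is equality for all $t>0$ if $\bar\nu(u)$ is a positive multiple of $u^{-\beta}$.*

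### A.3. Regular variation

Suppose that $G(r)=\mathbb P(\tau>r)$ is regularly varying with index $-\alpha$, and that $0\le a<\alpha<1$. Karamata's theorem [BGT, Section 1.6] gives, as $r\to\infty$,

$$\mathbb E[\tau;\ \tau\le r]\sim\frac{\alpha}{1-\alpha}\,rG(r),\qquad\mathbb E[\tau^a;\ \tau>r]\sim\frac{\alpha}{\alpha-a}\,r^aG(r).\tag{A.2}$$
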